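\documentclass[aps,prl,10pt,amsmath,amssymb,onecolumn,notitlepage]{revtex4-2}
\usepackage{hyperref}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\dlog}{d\log}
\newcommand{\ab}[1]{\langle #1\rangle}

\begin{document}

\title{Full-Color All-loop $n$-point Form Factor Integrands in ${\cal N}=4$ SYM in $d\log$ Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the four-dimensional full-color integrand of the MHV stress-tensor form factor in ${\cal N}=4$ super-Yang-Mills theory, for any number of loops and legs. Each term is the product of a color factor, a Parke-Taylor factor of the external legs and a single $d\log$ form. The formula is derived from MHV diagrams without an ansatz and reproduces the four-dimensional unitarity cuts. It implies that all leading singularities are integer combinations of Parke-Taylor factors. At four points, the two prefactors recently found in the two-loop remainder therefore span the leading singularities at every loop order. In all non-MHV sectors we prove that the integrand has only logarithmic singularities. The proofs also cover non-planar amplitudes, for which these properties had been conjectured. We do not perform the loop integrations.
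\end{abstract}

\maketitle

\section{Introduction}

Most all-loop results in ${\cal N}=4$ super-Yang-Mills (SYM) theory are confined to the planar limit. Form factors of the stress-tensor supermultiplet are a natural place to go further, since they retain much of the simplicity of amplitudes and are closely related to Higgs-plus-parton processes in QCD. In this Letter we study the full-color form factor of the chiral part ${\cal T}$ of this multiplet,
\begin{equation}
\mathbf F_n=\int d^4x\,d^4\theta^+\,e^{-i(q\cdot x+\theta^+\cdot\gamma)}\,
\langle p_1\cdots p_n|{\cal T}(x,\theta^+)|0\rangle\,,\qquad q=\sum_{i=1}^n p_i\,,
\end{equation}
for any number $n\ge2$ of massless legs and any number $L$ of loops.

Full-color results have so far been obtained case by case. Color-kinematics (CK) duality has given integrands through five loops for $n=2$ and four loops for $n=3$~\cite{lowpoint}. Cai, Guo and Yang~\cite{CGY} recently constructed and integrated the maximally-helicity-violating (MHV) integrand with $(L,n)=(2,4)$. After dividing by the tree, they found uniform-transcendentality integrals multiplied by rational combinations of $1$ and
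\begin{equation}\label{eq:B}
B_1=\frac{\ab{12}\ab{34}}{\ab{13}\ab{24}}\,,\qquad
B=\frac{s_{12}s_{34}+s_{14}s_{23}-s_{13}s_{24}}{4i\varepsilon(1234)}\,,
\end{equation}
and they observed that $B$ drops out of the finite remainder. He and Jiang~\cite{HJ} obtained the remainder from an ansatz with two Parke-Taylor prefactors, and Liu~\cite{Liu} has since computed the next-to-MHV case at the same $(L,n)$. For arbitrary $n$, two-loop MHV integrands are known for planar form factors~\cite{Li} and for full-color amplitudes~\cite{BHLMT}. Full-color amplitude integrands were conjectured to have only logarithmic singularities~\cite{ABCT}, and in the MHV sector to be sums of $d\log$ forms times color and Parke-Taylor factors~\cite{ABCPT}. There is evidence for this at low orders~\cite{BHLST}. Related statements are known for individual on-shell diagrams~\cite{Grass,ABCPT}, and Lipstein and Mason derived all-loop $d\log$ forms for planar amplitudes from MHV diagrams~\cite{LM}.

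Here we establish this structure at full color for all $L$ and $n$. Theorem~1 gives the MHV integrand as an explicit sum over graphs and cyclic words. Theorem~2 determines the possible leading singularities, and at $n=4$ it allows only $1$ and $B_1$. Theorem~3 shows that the singularities are logarithmic in every helicity sector. We start from the known MHV rules~\cite{CSW,BST,Harmony}. The new observation is that, in suitable coordinates, an off-shell $L$-loop MHV diagram factorizes. One factor consists of the $d\log$'s of its propagators. The other is an MHV on-shell function of $n+2L$ points, to which the Parke-Taylor expansion of Ref.~\cite{ABCPT} applies.

Our results concern the four-dimensional integrand and its residues. The individual terms have spurious poles and do not manifest CK duality. We obtain neither the $\mu$-terms of dimensional regularization nor the integrated remainder. At $(L,n)=(2,4)$, Refs.~\cite{CGY,HJ,Liu} thus contain information that we do not reproduce.

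\section{$d\log$ integrand construction}

The construction has two parts: (i) write the integrand as a sum of color-dressed MHV diagrams; and (ii) convert each diagram into $d\log$ forms. We check the result against unitarity afterwards.

Let $\Cyc(S)$ be the set of cyclic orderings (``words'') of a set $S$. For a word $\rho=(x_1\dots x_s)$ with $s\ge2$, put
\begin{equation}
\PT(\rho)=\frac1{\ab{x_1x_2}\cdots\ab{x_sx_1}}\,,\qquad
\tr(\rho)=\tr(T^{x_1}\cdots T^{x_s})\,,\qquad \tr(T^aT^b)=\delta^{ab}\,.
\end{equation}
A vertex $v$ with set of legs $X_v$ and total outgoing supermomentum $Q_v$ carries the factor
\begin{equation}\label{eq:vertex}
\delta^{(8)}(Q_v)\sum_{\rho\in\Cyc(X_v)}\tr(\rho)\,\PT(\rho)\,.
\end{equation}
Ordinary vertices have at least three legs. The operator vertex, labeled $v=0$, has at least two. It supplies the momentum $q$ and the supermomentum $\gamma^{\alpha A}$, which vanishes for $A=3,4$. Each internal edge $e$ carries $1/\ell_e^2$, an integral $\int d^4\eta_e$ and a color sum. Its spinor is $\lambda_e\propto\ell_e|\xi]$, with $\xi$ a generic reference spinor. These are the rules of Refs.~\cite{CSW,BST,Harmony}. They are also the axial-gauge Feynman rules of the twistor action with an operator insertion~\cite{twistor}.

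By Grassmann counting, a connected $L$-loop N$^K$MHV graph has $L+K+1$ vertices and $2L+K$ edges. The integrand is the sum of the corresponding $4L$-forms, each divided by the symmetry factor $S_G$ of its graph $G$. We absorb a constant factor per loop into the coupling. As usual beyond the planar limit, loop momenta may be shifted and relabeled in each term separately. We omit graphs with an identically vanishing denominator, which are scaleless tadpoles and external-leg corrections. External kinematics is generic, and $Q=\sum_i\lambda_i\eta_i-\gamma$. Amplitudes ($n\ge4$) are obtained by setting $q=\gamma=0$ and making all vertices ordinary, with any one of them labeled $0$.

Consider first $K=0$. Orient the edges, and let $\epsilon_{ve}=+1$, $-1$ or $0$ according as $e$ leaves, enters or misses $v$. Define the $2L\times2L$ matrix
\begin{equation}\label{eq:M}
M_{(v\alpha),e}=\epsilon_{ve}\lambda_e^\alpha\quad(v=1,\dots,L;\ \alpha=1,2)\,,\qquad J=\det M\,.
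\end{equation}
Let $X$ be the set of all $n+2L$ external legs and internal edges, which we call letters. A word $w\in\Cyc(X)$ induces a word $\sigma_w$ on the external legs and a word $w|_{X_v}$ at each vertex. For an edge $e$, let $a_e$ be the letter just before $e$ in $w$, and let $b_e$ be the first \emph{external} letter after $e$. Set
\begin{equation}\label{eq:defs}
\alpha_e=\frac{\ab{a_e\,e}}{\ab{a_e\,b_e}\ab{e\,b_e}}\,,\qquad
\omega_{G,w}=\bigwedge_{e=1}^{2L}\big(\dlog\alpha_e\wedge\dlog\ell_e^2\big)\,,\qquad
C_{G,w}=\prod_{v=0}^L\tr\big(w|_{X_v}\big)\,,
\end{equation}
with internal colors summed. Each $\alpha_e$ is invariant under rescaling of the internal spinors.

\medskip\noindent\textbf{Theorem 1.} \emph{For all $L$ and $n$, the full-color MHV integrand is}
\begin{equation}\label{eq:main}
\boxed{\;\Omega^{(L)}_n=\delta^{(8)}(Q)\sum_G\frac1{S_G}\sum_{w\in\Cyc(X)}
C_{G,w}\;\PT(\sigma_w)\;\omega_{G,w}\;}
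\end{equation}
\emph{where $G$ runs over the graphs with $L+1$ vertices and $2L$ edges for which $J$ is not identically zero as a function of the loop momenta. In terms of independent loop momenta $k_1,\dots,k_L$,}
\begin{equation}\label{eq:rational}
\PT(\sigma_w)\,\omega_{G,w}=(-1)^L\,J^2\,\PT(w)\,\frac{d^{4L}k}{\prod_e\ell_e^2}\,.
\end{equation}

To fix the normalization, we write a momentum as a $2\times2$ matrix with columns $\lambda=\ell|\xi]$ and $\kappa=\ell|\xi']$. The second reference spinor $\xi'$ is chosen so that $\ell^2=\ab{\lambda\kappa}=\lambda^1\kappa^2-\lambda^2\kappa^1$, and $d^4\ell=d^2\lambda\wedge d^2\kappa$.

\subsection{Warm-up: One-loop integrand}

Before proving Eq.~\eqref{eq:main}, we test it off shell at $(L,n)=(1,2)$. There are three graphs, each with two edges $e,f$, six words and $S_G=2$. We sum internal colors with the $U(N_c)$ completeness relation, as justified below. If both legs sit on the ordinary vertex, the four words with $e,f$ adjacent have $C_{G,w}=N_c\tr(12)$. If one leg sits on each vertex, the two words with $e,f$ non-adjacent have this color factor. All other color factors vanish.

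Take $\lambda_i=p_i|\xi]$. Let $\chi$, $\chi_+=\chi+\lambda_1$ and $\chi_-=\chi-\lambda_2$ be the spinors of $k$, $k+p_1$ and $k-p_2$, and let $D_0$, $D_+$ and $D_-$ be the squares of these momenta. Eq.~\eqref{eq:rational} gives
\begin{equation}\label{eq:sud}
\frac{\Omega_2^{(1)}}{N_c\,\mathbf F_2^{(0)}\,d^4k}=
-\frac{2\ab{12}\ab{\chi_+\chi_-}}{\ab{1\chi}\ab{\chi2}\,D_+D_-}
+\frac{\ab{12}^2}{\ab{\chi2}\ab{\chi_+2}\,D_0D_+}
+\frac{\ab{12}^2}{\ab{\chi1}\ab{\chi_-1}\,D_0D_-}\,.
\end{equation}
In the second term, $\ab{12}/(\ab{\chi2}\ab{\chi_+2})=1/\ab{\chi2}-1/\ab{\chi_+2}$. The two pieces are exchanged by $k\to-k-p_1$, so this term is equivalent to $2\ab{12}/(\ab{\chi2}D_0D_+)$. In the same way, the third term is equivalent to $2\ab{12}/(\ab{\chi1}D_0D_-)$.

Now write $k=(\chi,\kappa)$ and $p_i=(\lambda_i,r_i\lambda_i)$, so that $q^2=\ab{12}(r_2-r_1)$. The Schouten identity gives
\begin{equation}
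\ab{\chi_+\chi_-}D_0+\ab{\chi2}D_+-\ab{1\chi}D_-=\ab{1\chi}\ab{\chi2}(r_2-r_1)\,.
\end{equation}
The right-hand side of Eq.~\eqref{eq:sud} thus becomes $-2q^2/(D_0D_+D_-)$. All dependence on $\xi$ has canceled, and we recover the known triangle~\cite{Sudakov}.

\subsection{All-loop integrand}

We prove Theorem~1 in three steps.

\paragraph{Step 1: the loop measure.} Parametrize the columns of each edge momentum as
\begin{equation}\label{eq:coords}
\ell_e|\xi]=t_e\,(1,z_e)\,,\qquad \ell_e|\xi']=r_e\,(1,z_e)+(0,y_e)\,.
\end{equation}
This is the decomposition of Ref.~\cite{BST} into a null momentum and a multiple of a reference vector. It gives
\begin{equation}\label{eq:oneedge}
\ell_e^2=t_ey_e\,,\qquad \frac{d^4\ell_e}{\ell_e^2}=-\,dt_e\wedge dr_e\wedge dz_e\wedge\dlog y_e\,.
\end{equation}
A diagram is invariant under rescaling of internal spinors and covariant under rescaling of external ones. We may therefore use $\lambda_x=(1,z_x)$ for every letter, so that $\ab{xx'}=z_{x'}-z_x$.

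Let $R_v=\sum_e\epsilon_{ve}\ell_e+P_v$, where $P_v$ is the external momentum leaving $v$. Momentum conservation is $R_1=\dots=R_L=0$, and $\bigwedge_ed^4\ell_e=\bigwedge_vd^4R_v\wedge d^{4L}k$. Modulo $dz_e$ and $dy_e$, the differentials of the first and second columns of the $R_v$ are $M\,dt$ and $M\,dr$. Hence, modulo the same forms,
\begin{equation}
\bigwedge_{v=1}^Ld^4R_v=J^2\,d^{2L}t\wedge d^{2L}r=(-1)^LJ^2\bigwedge_e(dt_e\wedge dr_e)\,.
\end{equation}
Wedging with $\bigwedge_e(dz_e\wedge\dlog y_e)$ and using Eq.~\eqref{eq:oneedge}, we find on $R_v=0$
\begin{equation}\label{eq:measure}
\bigwedge_e\big(dz_e\wedge\dlog\ell_e^2\big)=\bigwedge_e\big(dz_e\wedge\dlog y_e\big)
=(-1)^LJ^2\,\frac{d^{4L}k}{\prod_e\ell_e^2}\,.
\end{equation}
The first equality holds because $t_e$ and $z_e$ depend only on the $2L$ components $k_j|\xi]$, so that $dt_e\wedge\bigwedge_fdz_f=0$.

The Grassmann integrals involve the same matrix $M$, once for each $SU(4)$ index, and give $\delta^{(8)}(Q)J^4$. Graphs with $J\equiv0$ therefore vanish. For all other graphs, Eq.~\eqref{eq:measure} shows that the $z_e$ are independent functions of the loop momenta. The diagram with vertex words $\rho_0,\dots,\rho_L$ then equals
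\begin{equation}\label{eq:diagram}
\delta^{(8)}(Q)\,\prod_v\tr(\rho_v)\;\Big[(-1)^LJ^2\prod_v\PT(\rho_v)\Big]\;
\bigwedge_e\big(dz_e\wedge\dlog\ell_e^2\big)\,.
\end{equation}
The bracket depends only on the $n+2L$ points $z_x$.

\paragraph{Step 2: expansion in words.} Let $X$ be any set of at least two letters, with independent variables $z_x$. Let $\rho_0,\dots,\rho_m$ be words on subsets of $X$, each of length at least two. Define
\begin{equation}
\Delta=|X|-2-\sum_v\big(|\rho_v|-2\big)\,,\qquad
{\cal S}=\sum_{\substack{w\in\Cyc(X)\\ w\text{ induces every }\rho_v}}\PT(w)\,.
\end{equation}
Consider the linear forms
\begin{equation}\label{eq:rows}
s_x-\phi_v-\psi_vz_x\qquad(x\in\rho_v,\ v=0,\dots,m)
\end{equation}
in the unknowns $s_x$ ($x\in X$) and $\phi_v,\psi_v$ ($v\ge1$), with $\phi_0=\psi_0=0$. For $\Delta=0$ they are the rows of a square matrix, whose determinant we call $D$. Changing which word is labeled $0$ is a unimodular change of unknowns, so it leaves $D^2$ unchanged.

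\medskip\noindent\textbf{Lemma.} \emph{If $\Delta=0$, then ${\cal S}=(-1)^mD^2\prod_v\PT(\rho_v)$. If $\Delta>0$, then ${\cal S}=0$.}

\medskip
For three-letter words, the first statement is the expansion of MHV on-shell functions found in Ref.~\cite{ABCPT} (see also~\cite{LPST}). We need its sign and its extension to two-letter words, so we give a proof.

\emph{Proof.} Call the claimed value $f$. A two-letter word $(xx')$ with $v\ne0$ imposes no condition on $w$ and does not affect $\Delta$. Its unknowns $\phi_v,\psi_v$ occur only in its own two rows, so it multiplies $D$ by $\pm\ab{xx'}$. Since $\PT(xx')=-1/\ab{xx'}^2$, deleting this word changes neither ${\cal S}$ nor $f$. This settles $|X|=2$, where $\Delta=0$ and one word remains, with $D=\pm1$.

We proceed by induction on $|X|\ge3$, and may assume that all words have length at least three. (For $\Delta>0$ the list may be empty.) Both sides vanish as any $z_x\to\infty$. For ${\cal S}$ this is clear. If $x$ lies in $j\ge1$ words, a shift of $s_x$ leaves $z_x$ in at most $j-1$ rows, so $f=O(z_x^{2(j-1)-2j})$. If $j=0$, then $D=0$. It therefore suffices to compare the poles at $z_x=z_{x'}$.

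The sum ${\cal S}$ has at most a simple pole there, coming from words that contain $xx'$ or $x'x$ consecutively. Such a word contributes $\PT(w')/\ab{xx'}$ or $\PT(w')/\ab{x'x}$, where a prime on a word means that $x$ and $x'$ are merged into one letter. Let $\nu$ be the number of $\rho_v$ that contain both letters.

(a) If $\nu=0$, exchanging adjacent $x$ and $x'$ in $w$ preserves all the conditions, and the poles of ${\cal S}$ cancel in pairs. The function $f$ is also regular.

(b) If $\nu\ge1$, then ${\cal S}$ is regular unless all $\nu$ words contain the two letters consecutively and in the same order, say $xx'$. In that case its polar part is ${\cal S}'/\ab{xx'}$, where ${\cal S}'$ is the sum for the merged words. These have $\Delta'=\Delta+\nu-1$. By induction, ${\cal S}'=0$ unless $\Delta=0$ and $\nu=1$. This completes the case $\Delta>0$.

(c) Let $\Delta=0$ and $\nu\ge2$. For each of the $\nu$ words, the difference of the rows of $x$ and $x'$ is $s_x-s_{x'}+\psi_v\ab{xx'}$. Subtracting one of these differences from the others shows that $\ab{xx'}^{\nu-1}$ divides $D$. Hence $f=O(\ab{xx'}^{2(\nu-1)-\nu})$ is regular, as is ${\cal S}$.

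(d) Let $\Delta=0$ and $\nu=1$. If the two letters are not adjacent in their common word, both sides are regular. Otherwise, at $z_x=z_{x'}$ the row $s_x-s_{x'}$ eliminates $s_{x'}$, so $D\to\pm D'$. Also $\prod_v\PT(\rho_v)\to\prod_v\PT(\rho'_v)/\ab{xx'}$. The polar part of $f$ is thus $f'/\ab{xx'}$, and $f'={\cal S}'$ by induction. \hfill$\square$

\medskip
For the vertex words of an MHV graph, $m=L$, $|X|=n+2L$ and $\sum_v|\rho_v|=n+4L$. Hence $\Delta=0$. Each external letter lies in one word and each edge in two. Eliminating the $s_x$ from Eq.~\eqref{eq:rows} leaves one row $\sum_v\epsilon_{ve}(\phi_v+\psi_vz_e)$ per edge, so $D=\pm J$. The bracket in Eq.~\eqref{eq:diagram} is therefore ${\cal S}$. Every $w\in\Cyc(X)$ induces exactly one choice of $(\rho_0,\dots,\rho_L)$. The sums over vertex words thus combine into the unrestricted sum $\sum_wC_{G,w}\PT(w)$.

\paragraph{Step 3: removal of the internal letters.} Build $w$ from $\sigma_w$ by inserting the edges between each pair of consecutive external letters, from left to right. Each edge $e$ is then inserted between $a_e$ and $b_e$, which gives
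\begin{equation}
\PT(w)=\PT(\sigma_w)\prod_e\frac{\ab{a_eb_e}}{\ab{a_e\,e}\ab{e\,b_e}}
=\PT(\sigma_w)\prod_e\frac{\partial\log\alpha_e}{\partial z_e}\,.
\end{equation}
Apart from $z_e$, the only internal variable on which $\alpha_e$ can depend is that of the preceding edge. The Jacobian is therefore triangular, and
\begin{equation}\label{eq:PTdlog}
\PT(w)\bigwedge_edz_e=\PT(\sigma_w)\bigwedge_e\dlog\alpha_e\,.
\end{equation}
Inserting this in Eq.~\eqref{eq:diagram} gives Eq.~\eqref{eq:main}, and combining it with Eq.~\eqref{eq:measure} gives Eq.~\eqref{eq:rational}. This proves Theorem~1.

\subsection{Two-loop integrand}

At two loops only two topologies occur, for any $n$. An edge with loop-independent momentum has $dz_e=0$ and hence forces $J\equiv0$. With three vertices and four edges $e,f,g,h$, this leaves a chain of two bubbles (I) and a triangle with one doubled side (II). Both have $J=\pm\ab{ef}\ab{gh}$.

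Treat ${\cal T}$ as an extra leg of outgoing momentum $-q$ that appears in no word. Summing over ordered partitions $A_1\sqcup A_2\sqcup A_3=\{1,\dots,n,{\cal T}\}$, we obtain
\begin{align}\label{eq:twoloop}
\Omega_n^{(2)}=\delta^{(8)}(Q)\sum_w\PT(\sigma_w)\sum_{A_1,A_2,A_3}\Big[
&\tfrac18\,\tr(w|_{A_1ef})\,\tr(w|_{A_2gh})\,\tr(w|_{A_3efgh})\;\omega_{{\rm I},w}\nonumber\\
{}+{}&\tfrac14\,\tr(w|_{A_1gh})\,\tr(w|_{A_2efg})\,\tr(w|_{A_3efh})\;\omega_{{\rm II},w}\Big]\,.
\end{align}
The numbers $8$ and $4$ count the automorphisms of the unlabeled graphs. Up to irrelevant signs, the edge momenta $(\ell_e,\ell_f,\ell_g,\ell_h)$ and the allowed partitions are
\begin{align}
{\rm I}:&\quad(k_1,\;k_1+P_{A_1},\;k_2,\;k_2+P_{A_2})\,,&&A_1\neq\emptyset\,,\ A_2\ne\emptyset\,,\nonumber\\
{\rm II}:&\quad(k_1,\;k_1+k_2+P_{A_2},\;k_2,\;k_2-P_{A_1})\,,&&A_1\ne\emptyset\,,\ A_2\cup A_3\ne\emptyset\,,
\end{align}
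where $P_A$ is the total momentum of the set $A$.

\section{Color structure}

A $U(1)$ leg decouples from any vertex~\eqref{eq:vertex} with at least three legs, and every edge ends on such a vertex. For gauge group $SU(N_c)$ we may therefore evaluate $C_{G,w}$ with the $U(N_c)$ relations
\begin{equation}
\tr(T^aY)\,\tr(T^aY')=\tr(YY')\,,\qquad \tr(T^aYT^aY')=\tr(Y)\,\tr(Y')\,.
\end{equation}
The word $w$ turns $G$ into a ribbon graph. If its genus is $\mathsf g$, it has $L+1-2\mathsf g$ faces. Each face gives the trace of the external generators on it, or $N_c$ if there are none. Every term of Eq.~\eqref{eq:main} thus contributes to a single color structure with a single power of $N_c$.

The trace ordering need not agree with $\sigma_w$. For example, take topology II with $A_1=\{{\cal T}\}$, $A_2=\{1,2\}$, $A_3=\{3,4\}$ and $w=(1\,3\,2\,4\,e\,g\,h\,f)$. Then
\begin{equation}
C_{G,w}=\tr(gh)\,\tr(12egf)\,\tr(34ehf)=N_c^0\,\tr(1234)\,,\qquad \PT(\sigma_w)=-B_1\,\PT(1234)\,.
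\end{equation}
This shows how the factor $B_1$ of Ref.~\cite{CGY} enters the subleading single-trace term.

\section{Unitarity cuts and leading singularities}

We now show that the integrand has the correct cuts, in every helicity sector. The input is that tree-level MHV diagrams sum to the tree-level quantities. For all superamplitudes with at least four legs, this is proved in Ref.~\cite{EFK}. Ref.~\cite{Harmony} derived the MHV form factor and noted that the same proof should extend to non-MHV form factors. We spell out that argument.

Shift $\tilde\lambda_i\to\tilde\lambda_i+\zeta c_i\xi$ with generic $c_i$, letting $q$ vary. By dimensional analysis and helicity counting, as in Ref.~\cite{CEK}, the N$^K$MHV tree form factor has degree $-K$ in square brackets. The shifted brackets are linear in $\zeta$, and their leading coefficients are the brackets of a generic configuration. The form factor therefore falls off as $\zeta^{-K}$. So does the sum of MHV diagrams, whose vertices are unshifted and whose $K$ inverse propagators are linear in $\zeta$. On each pole, both sides factorize into objects of degrees $K_1,K_2\geq0$ with $K_1+K_2=K-1$. The three-point anti-MHV amplitude does not contribute, because two-particle poles are reached through $[ij]=0$. Induction on $K$ gives equality.

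By a \emph{cut} we mean a connected $L$-loop graph of tree blobs, together with an irreducible component of the solutions of its on-shell conditions. We take amplitude blobs with at least four legs. At a generic point of the component, we require the on-shell conditions to be independent and the tree MHV diagrams of the blobs to be finite. Further residues of these cuts produce three-point blobs, composite poles and poles at infinity. A \emph{leading singularity} is any residue of total order $4L$ reached in this way.

To evaluate a cut of the integrand, one sums the residues over all identifications of the cut lines with edges of the graphs $G$. On a cut line, $\ell_e|\xi]$ is proportional to the true spinor of $\ell_e$, so $\int d^4\eta_e$ is the physical state sum. Removing the cut lines leaves one tree MHV diagram in each blob. Conversely, every choice of such tree diagrams glues to a graph $G$. It arises from $S_G$ identifications, which cancels the symmetry factor. The result is the product of the tree-level sums, as unitarity requires.

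Cuts are independent of $\xi$ and of the chosen representation. The next statement therefore applies equally to local or CK-dual integrands.

\medskip\noindent\textbf{Theorem 2.} \emph{For all $L$ and $n$, the coefficient of each color structure and power of $N_c$ in an MHV leading singularity is $\delta^{(8)}(Q)\sum_\sigma m_\sigma\PT(\sigma)$, with integers $m_\sigma$.}

\emph{Proof.} By Theorem~1 and the preceding paragraph, this coefficient in a cut is an integer combination of terms $\delta^{(8)}(Q)\PT(\sigma_w)$ times an iterated residue of $\omega_{G,w}$. Consider a form $\dlog f_1\wedge\dots\wedge\dlog f_p$ and any divisor, on any smooth birational model, with local equation $s=0$. Write $f_j=s^{n_j}g_j$, with $n_j\in\mathbb Z$ and $g_j$ finite and nonzero at a generic point of the divisor. The pole is at most simple, and its residue is
\begin{equation}
\sum_j(-1)^{j-1}n_j\bigwedge_{i\ne j}\dlog g_i\Big|_{s=0}\,.
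\end{equation}
This is again an integer combination of $d\log$ forms. After $4L$ steps an integer remains. \hfill$\square$

\medskip
By the Kleiss-Kuijf relations~\cite{KK}, at most $(n-2)!$ independent prefactors occur, whatever the loop order. For $n=2,3$ the only one is the tree. For $n=4$ we have $\PT(1324)=-B_1\PT(1234)$ and $\PT(1243)=(B_1-1)\PT(1234)$. Every leading singularity is therefore of the form
\begin{equation}\label{eq:four}
\delta^{(8)}(Q)\,\PT(1234)\,\big(a+c\,B_1\big)\,,\qquad a,c\in\mathbb Z\,.
\end{equation}
The third prefactor of Ref.~\cite{CGY} can be written as $B=\pm(2B_1\bar B_1-B_1-\bar B_1)/(B_1-\bar B_1)$, where $\bar B_1$ is the parity conjugate of $B_1$. It depends on the $\tilde\lambda_i$, so it cannot appear in a four-dimensional leading singularity at any loop order.

At two loops, the prefactors of the finite remainder are exactly the two in Eq.~\eqref{eq:four}~\cite{CGY,HJ}. We expect the $(n-2)!$ Parke-Taylor factors to suffice for all MHV remainders. This last statement concerns regulated integrals and is not proved here.

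\section{Non-MHV sectors}

Beyond MHV, cuts can end on elliptic curves, so a formula like Eq.~\eqref{eq:main} cannot be expected. The absence of higher poles nevertheless persists. We call a rational top form \emph{logarithmic} if it has at most simple poles on every smooth projective birational model. It suffices to check this on one model where the poles lie in a simple normal crossing divisor. Sums and residues of logarithmic forms are logarithmic.

\medskip\noindent\textbf{Theorem 3.} \emph{For all $L$, $n$ and $K$, every component of every N$^K$MHV diagram is logarithmic. Hence no sequence of residues of a cut meets a pole of order two or more, at finite or infinite loop momentum.}

\emph{Proof.} Fix a graph, its vertex words and the external points $z_i$. Use Eq.~\eqref{eq:coords} also for the external legs, with $y_i=0$, and collect their variables into $n$-vectors $\mathbf t$, $\mathbf r$ and $\boldsymbol\eta^A$. Since $q$ is arbitrary, $\mathbf t$ and $\mathbf r$ are unconstrained. Conservation at the vertices $v\ge1$ reads
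\begin{equation}
Mt+M'\mathbf t=0\,,\qquad Mr+M'\mathbf r+\mathsf b(y)=0\,,\qquad M\eta^A+M'\boldsymbol\eta^A=0\,.
\end{equation}
Here $M$ is as in Eq.~\eqref{eq:M}, now of size $(2L+2K)\times(2L+K)$. The matrix $M'$ is its analog for the external legs, and $\mathsf b$ is linear in the $y_e$.

The Grassmann integral vanishes unless $M$ has maximal rank at generic loop momenta, so we assume this. Choose a matrix $U$ whose $K$ rows span the left kernel of $M$. Normalize it so that $\det(M|W)=\det(UW)$ for every $W$ with $K$ columns, and put $\mathsf C=UM'$. Eliminating $t_e$, $r_e$ and $\eta_e$ with Eq.~\eqref{eq:oneedge} turns the color-stripped diagram into
\begin{equation}\label{eq:nonMHV}
\pm\,\delta^{(8)}(Q)\prod_v\PT(\rho_v)\bigwedge_e\big(dz_e\wedge\dlog y_e\big)\;
\delta^K(\mathsf C\mathbf t)\;\delta^K(\mathsf C\mathbf r+U\mathsf b)\prod_{A=1}^4\delta^{0|K}(\mathsf C\boldsymbol\eta^A)\,,
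\end{equation}
where the bosonic delta functions denote residues. This vanishes unless $\mathsf C$ has rank $K$ at generic loop momenta, which we also assume.

On the support of $\delta^{(8)}(Q)$, the vectors $\boldsymbol\eta^3$ and $\boldsymbol\eta^4$ lie in $\Lambda=\{u\in\mathbb C^n:\sum_iu_i\lambda_i=0\}$. Expand them in a basis of $\Lambda$. Each Grassmann coefficient then has the form $\pi_1\pi_2\,\pi(u)\pi(u')$. Here $\pi_1,\pi_2$ are maximal minors of $\mathsf C$, and $\pi(u)=\det(\mathsf Cu_1,\dots,\mathsf Cu_K)$ with $u_j\in\Lambda$. We treat the two pairs of factors in turn.

\paragraph{The first pair.} We claim that
\begin{equation}
\theta=\pi(u)\,\pi(u')\prod_v\PT(\rho_v)\bigwedge_e\big(dz_e\wedge\dlog y_e\big)
\end{equation}
is logarithmic on the space of unconstrained $(z_e,y_e)$.

For a triple $\tau=(abc)$ of external legs, let $u_\tau\in\Lambda$ have entries $\ab{bc},\ab{ca},\ab{ab}$ in positions $a,b,c$ and zeros elsewhere. The vertex words have $\Delta=K$, so adjoining $K$ triples $\tau_j$ gives $\Delta=0$. In Eq.~\eqref{eq:rows}, eliminating the two unknowns of a triple leaves the single row $\sum_i(u_\tau)_is_i$. Eliminating the $s_x$ then gives
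\begin{equation}
D=\pm\det\big(M\,|\,M'u_{\tau_1},\dots,M'u_{\tau_K}\big)=\pm\pi(u_{\tau_1},\dots,u_{\tau_K})\,.
\end{equation}
The factors $\PT(\tau_j)$ are constants. The Lemma and Eq.~\eqref{eq:PTdlog} therefore prove the claim for $u=u'=(u_{\tau_1},\dots,u_{\tau_K})$.

The vectors $u_{(12c)}$ with $c\geq3$ form a basis of $\Lambda$. Moreover, $u_{(1cd)}$ is a combination of $u_{(12c)}$ and $u_{(12d)}$ with both coefficients nonzero. The tensors $u_\tau\otimes u_\tau$ thus span ${\rm Sym}^2\Lambda$. Since $\pi(u)^2$ is linear in each $u_j\otimes u_j$, the claim holds whenever $u=u'$.

Finally, regard $\pi(u)$ as a function of an arbitrary linear map $\mathsf C:\Lambda\to\mathbb C^K$. The products $\pi(u)\pi(u')$ span the degree-two part of the homogeneous coordinate ring of a Grassmannian, which is an irreducible representation of $GL(\Lambda)$~\cite{Fulton}. The squares $\pi(u)^2$ span a nonzero invariant subspace, hence all of it. This proves the claim.

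\paragraph{The second pair.} The row spaces of $\mathsf C$ and $(\mathsf C\,|\,U\mathsf b)$ define rational maps from $(z_e,y_e)$-space to the Grassmannians $G(K,n)$ and $G(K,n+1)$. Choose a smooth projective model $Y$ on which both maps are regular and the poles of $\theta$ lie in a simple normal crossing divisor $H$. This choice does not involve $\mathbf t$ or $\mathbf r$. Let $E_1$ and $E_2$ be the pullbacks to $Y$ of the dual tautological bundles.

The arguments of the bosonic delta functions are the sections of $E_1$ and $E_2$ defined by the vectors $\mathbf t$ and $(\mathbf r,1)$. Up to an irrelevant scale, these are generic members of spaces of sections that generate the two bundles. By the Kleiman-Bertini theorem~\cite{Kleiman}, the zero locus of such a section is smooth, has the expected codimension, and is transverse to any given finite set of smooth subvarieties. The common zero locus $Z$ is thus smooth of dimension $4L$, and $H|_Z$ has simple normal crossings.

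On the open set where $M$ and $\mathsf C$ have maximal rank, the variables $(z_e,y_e)$ determine $(t_e,r_e)$. There, a dense part of loop-momentum space is an open subset of the zero locus. By the same theorem, it does not lie in the subset that was modified to obtain $Y$. It is therefore birational to a component of $Z$.

The minor $\pi_1$ is a regular section of $\det E_1$. The minor $\pi_2$ is also a minor of $(\mathsf C\,|\,U\mathsf b)$, so it is a regular section of $\det E_2$. The canonical bundles are related by adjunction,
\begin{equation}
{\cal K}_Z=\big({\cal K}_Y\otimes\det E_1\otimes\det E_2\big)\big|_Z\,.
\end{equation}
This identifies the residue in Eq.~\eqref{eq:nonMHV} with $\theta\,\pi_1\pi_2|_Z$, a regular section of ${\cal K}_Z(H|_Z)$. Hence it is logarithmic.

For amplitudes, $\mathbf t$, $\mathbf r$ and all four $\boldsymbol\eta^A$ lie in $\Lambda$. The same argument applies with $\mathsf C$ restricted to $\Lambda$. \hfill$\square$

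\medskip
Simple poles at infinity are not excluded, and the triangle in the warm-up has one. The further conjecture of Ref.~\cite{ABCT}, that amplitudes have no poles at infinity, is not addressed here.

\section{Summary}

We have obtained the four-dimensional full-color MHV form-factor integrand in $d\log$ form for all loop orders and multiplicities, Eq.~\eqref{eq:main}. At two loops it involves only two topologies for any $n$. Its leading singularities are integer combinations of Parke-Taylor factors. In particular, no higher-loop four-point leading singularity enlarges the pair $\{1,B_1\}$ found at two loops. All non-MHV integrands are logarithmic, and each of these statements also holds for amplitudes.

The main open problem is to integrate Eq.~\eqref{eq:main} with an infrared regulator and extract the finite remainder. The proof of Theorem~1 does not depend on the values of the momenta $P_v$. The formula therefore survives when extra momentum is injected at each vertex, which may provide a regulator that preserves the $d\log$ form.

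\end{document}
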